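\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\mathsf{MMS}}

\title{A Five-Sixths Maximin Share Guarantee\\ When No Good Exceeds Half of the Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For additive valuations and an arbitrary number of agents, the best published approximation of the maximin share ($\MMS$) is $\frac79$. We prove that a $\frac56$-$\MMS$ allocation exists, for every number of agents and goods, whenever no good is worth more than half of an agent's share. More generally, it suffices that no good be worth strictly between $\frac12$ and $\frac56$ of the share, and up to $\lfloor n/5\rfloor+1$ of the $n$ agents may be exempt from even this condition. The allocation comes from a single greedy rule. We do not obtain $\frac56$ for all instances: the remaining case is that of many agents who each value some good in this range.
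\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible goods are to be divided among $n$ agents with additive valuations. The \emph{maximin share} of an agent \cite{Bud} is the largest value that she can secure by splitting the goods into $n$ bundles and keeping the worst one. It is not always possible to give every agent this much \cite{KPW}, so the central question is which fraction of it can be guaranteed.

The guarantee has risen from $\frac23$ \cite{KPW} to $\frac34$ \cite{GHSSY,GT}, then to $\frac34+\frac3{3836}$ \cite{AG}, to $\frac{10}{13}$ by Heidari, Kaviani, Seddighin and Shahrezaei \cite{HKSS}, and to $\frac79$ by Huang and Zhou \cite{HZ}. The optimal ratio is now known to tend to $1$ as $n\to\infty$ \cite{LLTWZ,FG}, but those results apply only to sufficiently large $n$. The best impossibility bound, $\frac{20}{21}$, has just four agents \cite{EG}. What remains open is therefore the guarantee that holds for \emph{every} $n$.

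We reach $\frac56$ for every $n$, under one condition on the most valuable goods.

\begin{definition}
Agent $i$ is \emph{regular} if no good $g$ satisfies $\frac12\MMS_i<v_i(g)<\frac56\MMS_i$.
\end{definition}

\begin{theorem}\label{thm:main}
Every additive instance in which at most $\lfloor n/5\rfloor+1$ agents are not regular has a $\frac56$-$\MMS$ allocation. In particular, this holds if no good is worth more than half of any agent's maximin share.
\end{theorem}

The condition puts no bound on the number of goods or on the number of distinct valuations. It permits bundles of two, three or four large goods, for which rounding a fractional allocation loses between a quarter and a half of the share. For each constant $\varepsilon>0$, the ratio $\frac56-\varepsilon$ is attained in polynomial time (Theorem~\ref{thm:poly}).

Theorem~\ref{thm:main} falls short of a bound for all additive instances, and it does not improve $\frac79$ in that generality. Section~\ref{sec:together} shows where regularity is needed.

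\subsection{Further Related Work}

Exact $\MMS$ allocations exist for two agents. For three agents the optimal ratio lies between $\frac{11}{12}$ \cite{FN} and $\frac{39}{40}$ \cite{FST}, and for four agents $\frac45$ is known \cite{GHSSY}. Feige and Grinberg \cite{FG} also show that all agents can receive the share defined with $n+O(\log^2n)$ bundles.

The closest works are \cite{HKSS} and \cite{HZ}. From \cite{HKSS} we take three ideas: pushing an index of a reduction as far as possible toward cheap goods, analyzing an agent through a calibrated valuation, and protecting a small group of agents by giving it priority. Trying pairs, then triples, then larger bundles, and proving a guarantee for each agent regardless of the others, both appear in \cite{HZ}. Our calibrations are also weight functions in the sense of the classical analysis of bin packing \cite{JDUGG}.

\section{Basic Notations}

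Each agent $i$ has a nonnegative additive valuation $v_i$, and $\MMS_i$ is the maximum of $\min_jv_i(P_j)$ over partitions $(P_1,\dots,P_n)$ of the goods. An allocation $(A_i)_i$ is $\alpha$-$\MMS$ if $v_i(A_i)\ge\alpha\MMS_i$ for all $i$. We write $t^+=\max(t,0)$.

An instance is \emph{ordered} if the goods have a fixed order along which every valuation is nonincreasing. We use the following reduction \cite{BL,BK}. Sort each agent's values to get an ordered instance. Then any allocation of the ordered instance can be converted, in polynomial time, into an allocation of the original instance that is at least as valuable to every agent. Sorting preserves shares and regularity, so we assume that the instance is ordered. We append goods of value zero so that $m\ge2n$.

We scale each positive share to $6$. An agent \emph{accepts} a bundle worth at least $5$ to her, and an agent with share zero accepts every bundle. For a regular agent with a positive share, we use only two facts:
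\begin{equation}\label{eq:reg}
\text{the goods split into $n$ bundles worth at least $6$, and no good has value in $(3,5)$.}
\end{equation}

The algorithm serves one agent per round. At the start of a round, $r$ is the number of remaining agents and $R=\{h_1,h_2,\dots\}$ is the set of remaining goods, in order. The goods $h_1,\dots,h_{2r}$ are the \emph{heads}, and the others are the \emph{fillers}. Put
\[
U_1=\{h_1\},\qquad U_c=\{h_1,h_2\}\cup\{h_{2r+1},\dots,h_{2r+c-2}\}\quad(c\ge2),
\]
whenever these goods exist. A set is \emph{admissible} if it contains at most two heads. The $j$th good of an admissible $c$-set comes no earlier than the $j$th good of $U_c$.

We list the goods of a set in order and compare sets of equal size lexicographically. Thus a set is \emph{later} than another if, at the first position where they differ, its good comes later.

\section{Highlights of Techniques}

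\subsection{Algorithmic Overview}

Bag-filling algorithms usually decide in advance how the $2n$ best goods are paired. This can cost a fifth of the share even for identical regular agents. Take seven agents and goods of values
\[
15,15,15,15,\quad14,14,14,\quad10,10,10,\quad9,9,9,9,\quad8,8,8,8,8,8 .
\]
The share is $30$: use $\{15,15\}$ twice, $\{14,8,8\}$ three times, $\{10,10,10\}$ and $\{9,9,9,9\}$. Pairing the $j$th good with the $(15-j)$th gives seven bags of value $24$, and only six goods are left to add.

Our algorithm fixes no pairs. In each round it finds the smallest size at which someone accepts an admissible bundle, and it allocates the latest such bundle. This bundle may contain fewer than two heads. The surplus heads then become fillers, which lets bundles of three large goods form in subsequent rounds.

\subsection{Techniques}

\paragraph{The last head.} A round removes at most two heads, so the value of $h_{2r}$ never decreases. Its value $\beta$ at the end of the main phase bounds every filler used in that phase. The good that attains $\beta$ is also available for exchange arguments throughout the phase. The analysis is organized around this one number.

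\paragraph{Gaps.} An agent loses only when someone else takes a bundle that she values above $6$. Since that bundle was the latest acceptable one, her remaining values must then have a gap of length greater than $1$. The gaps leave only a few possible shapes for such a bundle.

\paragraph{Calibration after the run.} We choose a calibrated valuation only after seeing $\beta$ and these shapes. Under it, every bundle of the agent's partition keeps some weight $\Lambda$, and the allocated bundles weigh at most $\Lambda$, up to a bounded total error. The value hidden by the calibration is recovered at the end from the two heads that are left for each remaining agent.

\subsection{Organization of the Paper}

Section~\ref{sec:alg} gives the algorithm and treats its first and last phases. Section~\ref{sec:cal} introduces calibration, and Section~\ref{sec:coarse} describes the main phase. Section~\ref{sec:cases} treats the three ranges of $\beta$, and Section~\ref{sec:together} completes the proofs.

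\section{The Allocation Algorithm}\label{sec:alg}

Let $E$ be the set of agents who are not regular. While an agent remains, perform the following round.
\begin{enumerate}[nosep]
\item Let $c$ be the least integer such that some remaining agent accepts $U_c$. If there is none, \emph{fail}.
\item If $c\le2$, let $B=U_c$. Otherwise let $B$ be the latest admissible $c$-set that some remaining agent accepts.
\item Give $B$ to a remaining agent who accepts it, choosing a member of $E$ if possible.
\end{enumerate}
Goods left at the end are given away arbitrarily. We call $c$ the \emph{size} of the round. At least $2r$ goods remain at all times, so the heads are well defined. By the minimality of $c$, no remaining agent accepts $B$ without its last good.

It suffices to prove that the algorithm never fails. An agent with share zero prevents failure while she remains, so we consider only agents with positive shares. We drop the subscript of the agent under consideration.

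\begin{lemma}\label{lem:progress}
If a remaining agent has $v(R)\ge5r$, then the current round does not fail.
\end{lemma}
\begin{proof}
Suppose that she rejects $U_2$. The heads $h_3,\dots,h_{2r}$ form $r-1$ pairs, each worth less than $5$. So $h_1,h_2$ and the fillers are together worth at least $5$.
\end{proof}

\begin{lemma}\label{lem:priority}
If $|E|\le\lfloor n/5\rfloor+1$, then the algorithm does not fail while a member of $E$ remains.
\end{lemma}
\begin{proof}
Cap her value for each good at $6$. The goods are still worth at least $6n$ in total. A bundle given to an agent outside $E$ is worth less than $5$ to her. Every other allocated bundle is worth less than $10$: it is either a single good, or a rejected set together with a rejected good. There are at most $|E|-1$ of these. Hence $v(R)\ge6n-5(n-r)-5(|E|-1)\ge5r$.
\end{proof}

\subsection{Reductions}

From now until Section~\ref{sec:together}, fix an agent who satisfies \eqref{eq:reg}, and suppose for a contradiction that the algorithm fails while she remains. All values are hers. We write a good for its value when no confusion can arise.

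The rounds of size at most $2$ come first, because once everyone rejects $U_2$ this remains true. They are standard reductions. In a round of size $1$, discard the bundle of her partition that contains $h_1$. In a round of size $2$, she rejects $h_1$, so every good is worth at most $3$. If $h_1$ and $h_2$ lie in one bundle, discard it. Otherwise merge what is left of their two bundles, which is worth at least $12-6$. Spare goods may be added to any bundle.

After these rounds, therefore,
\begin{equation}\label{eq:start}
\begin{gathered}
\text{$R$ splits into $r$ bundles worth at least $6$, every good is worth at most $3$,}\\
\text{and every two goods together are worth less than $5$.}
\end{gathered}
\end{equation}
In particular, at most one good is worth $\frac52$ or more.

\subsection{Bag-filling}

Call a good \emph{large} if it is worth more than $1$, and \emph{small} otherwise. A round of size $c\ge3$ is \emph{coarse} if $r\ge2$ and the last good of $U_c$ is large. Let $\tau$ be the first round after the reductions that is not coarse; it may be the failing round. Below, ``coarse round'' always means a round between the reductions and $\tau$.

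\begin{lemma}\label{lem:finish}
Suppose that at the start of round $\tau$ every small good is worth at most $\sigma\in[0,1]$ and $v(R)\ge(5+\sigma)(r-1)+5$. Then the algorithm does not fail while the agent remains.
\end{lemma}
\begin{proof}
Let $\Phi$ be the total value of the heads plus the sum of $\min(v(g),\sigma)$ over the fillers $g$. We show that $\Phi\ge(5+\sigma)(r-1)+5$ after round $\tau$ and after every subsequent round, as long as she remains. Since $v(R)\ge\Phi$, Lemma~\ref{lem:progress} then excludes failure.

Removing $B$ leaves a list of goods that is, position by position, at least as valuable as the list left by removing $U_c$. So it suffices to consider the removal of $U_c$, after which the heads are $h_3,\dots,h_{2r}$. Here $r\ge2$, since otherwise she is served.

In round $\tau$ the last good of $U_c$ is small, and $U_{c-1}$ is rejected. Thus $v(U_c)<5+\sigma$. All fillers left afterwards are small, so the new $\Phi$ equals $v(R)-v(U_c)$. In any subsequent round, $\Phi$ drops by at most $v(U_{c-1})+\sigma<5+\sigma$.
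\end{proof}

\section{Calibration}\label{sec:cal}

An \emph{anchor} is a pair $(z,\omega)$ with $0<\omega\le z$. Its \emph{weight} is $\omega$ and its \emph{discount} is $z-\omega$. A finite set of anchors defines the calibration
\[
w(t)=\min\Bigl\{t,\ \min_{(z,\omega)}\bigl(\omega+(t-z)^+\bigr)\Bigr\},\qquad e(t)=t-w(t).
\]
Both $w$ and $e$ are nonnegative and nondecreasing. The weight of a set of goods is the sum of $w$ over their values. We say that the anchors are \emph{valid for} $\Lambda$ if every multiset of them has total weight at least $\Lambda$ or total discount at most $6-\Lambda$.

\begin{lemma}\label{lem:valid}
If the anchors are valid for $\Lambda$, then $w(R)\ge\Lambda r$ after the reductions.
\end{lemma}
\begin{proof}
Consider a bundle worth at least $6$. To each good $t$ with $w(t)<t$, assign an anchor $(z,\omega)$ that attains the minimum. Then $w(t)\ge\omega$ and $w(t)\ge t-(z-\omega)$. Summing one of these two inequalities shows that the bundle weighs at least $\Lambda$. Now apply \eqref{eq:start}.
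\end{proof}

The \emph{overweight} of a coarse round is $(w(B)-\Lambda)^+$.

\begin{lemma}\label{lem:account}
The following conditions cannot all hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item At the start of $\tau$ or of some coarse round, $w(R)\ge\Lambda r$, and the coarse rounds from then on have total overweight at most $D$.
\item At the start of $\tau$, every head has $e\ge e_0$, and every small good is worth at most $\sigma\le1$.
\item $\Lambda+2e_0\ge5+\max(\sigma,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At the start of $\tau$ we would have $v(R)\ge(\Lambda+2e_0)r-D\ge(5+\sigma)(r-1)+5$. By Lemma~\ref{lem:finish}, this contradicts the assumed failure.
\end{proof}

Call a coarse round \emph{heavy} if $v(B)>6$, and call $v(B)-6$ its \emph{excess}. With no anchors, $\Lambda=6$, $e_0=0$ and $\sigma=1$, Lemma~\ref{lem:account} shows that
\begin{equation}\label{eq:excess}
\text{the total excess of the heavy rounds is greater than $1$.}
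\end{equation}

\section{The Coarse Rounds}\label{sec:coarse}

Let $g^*$ be the good $h_{2r}$ at the start of $\tau$, and let $\beta=v(g^*)$. A coarse round leaves at least $2r-2$ of its heads, so every head of the next round was already a head. In particular, $g^*$ is a head in every coarse round and is not allocated in any of them. By \eqref{eq:excess} there is a coarse round, and so $\beta>1$.

\begin{lemma}\label{lem:facts}
A coarse round of size $c$ has the following properties.
\begin{enumerate}[nosep,label=(\alph*)]
\item Every filler is worth at most $\beta$, and $\beta\le h_2$.
\item If $z\in B$ and a good $y\in R\setminus B$ has $y<z$, then $v(B)<5+z-y$.
\item If some admissible $c$-set is worth at least $5$ and all its goods are worth at most $p$, then all goods of $B$ are worth at most $p$.
\item $c\le5$. If $c\ge4$, then $h_1+h_2<4$. If $c=5$, then $h_1+h_2<3$ and all goods of $B$ are worth at most $\beta$.
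\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $g^*$ and another good preceding it are both heads at $\tau$. Parts (b) and (c) hold because she rejects every admissible $c$-set that is later than $B$.

The first three claims of (d) hold because $U_{c-1}$ is rejected and consists of large goods. If $c=5$, she accepts $\{h_{2r-1},\dots,h_{2r+3}\}$. So $B$ avoids $h_1,\dots,h_{2r-2}$. These are the heads of the next round, and hence $\beta\ge h_{2r-2}$.
\end{proof}

Consider a heavy round with last good $y$, and put $\sigma_B=5-v(B\setminus\{y\})$. Then $0<\sigma_B<y-1$, and the excess is less than $y-1$. Lemma~\ref{lem:facts}(b) gives the following \emph{gap property} when $\beta\le2$:
\begin{equation}\label{eq:gap}
\text{afterwards, every large good is worth at least $y$, and every small good less than $\sigma_B$.}
\end{equation}
If all goods of $B$ are worth at most $2$, the same lemma gives more:
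\begin{equation}\label{eq:bottom}
\text{afterwards, every large good is worth at least as much as the first good of $B$.}
\end{equation}

\begin{lemma}\label{lem:types}
Let $\beta\le2$. Every heavy round has one of the following types.
\begin{description}[nosep]
\item[Solitary.] The size is $3$ or $4$, the first good of $B$ is the only remaining good worth at least $2$, and the excess is less than $\frac13$. If the size is $3$, this good is worth more than $\frac83$. There is at most one solitary round.
\item[Twin.] $B=\{a,b,y\}$ with $b>\beta+1$, $a<5-2y$ and $y<\frac43$. This requires $\beta<\frac32$.
\item[Flat.] The size is $4$, all goods of $B$ are worth at most $\beta$, and the excess is less than $\frac23$. This requires $\beta>\frac32$.
\item[Quintuple.] The size is $5$ and the last good is worth less than $\frac54$. This requires $\frac65<\beta<\frac32$.
\end{description}
\end{lemma}
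\begin{proof}
Let $\xi$ be the excess, $a$ the first good of $B$, and $y$ the last. Recall that $y\le\beta$.

Suppose that $B=\{a,b,y\}$ and $b>\beta$. Exchanging $b$ for $g^*$ gives $b>\beta+1$ and $a+\beta+y<5$. Since $b<\frac52$, we get $\beta<\frac32$. From $6<2a+y<10-3y$ we get $y<\frac43$.

Suppose that $B=\{a,b,y\}$ and $b\le\beta$. Then $a>\beta$, and exchanging $a$ for $g^*$ gives $\xi<a-\beta-1$. Also $\xi\le a+2\beta-6$. Hence $3\xi<3a-8\le1$. Every other good is worth less than $a$, and so less than $a-1\le2$ by Lemma~\ref{lem:facts}(b) and $\beta<a-1$. The round is solitary.

Suppose that the size is $4$. If $a>\beta$, then $a>\beta+1>2>h_2$. From $5>a+2y>3y+1$ we get $\xi<y-1<\frac13$, so the round is solitary. Otherwise it is flat, since $3y<5$ and $4\beta>6$.

If the size is $5$, then $4y<5$, $5\beta>6$ and $\beta\le h_2<\frac32$.

Finally, no good worth $2$ or more remains after a solitary round, so there is no second one.
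\end{proof}

\section{The Three Cases}\label{sec:cases}

We show that every value of $\beta$ leads to a contradiction.

\subsection{Case 1: $\beta>2$}

Let $g'$ be the good $h_{2r-1}$ at the start of $\tau$, and let $p=\min(v(g'),\frac52)$. Then $2<\beta\le p$. Use the single anchor $(p,6-2p)$ with $\Lambda=3(6-2p)$. It is valid: three copies weigh $\Lambda$, and two copies have discount $6p-12=6-\Lambda$.

In every coarse round she accepts $\{g',g^*,h_{2r+1}\}$. So the size is $3$, and $B$ consists of goods that come after $g'$. These are worth at most $p$, because at most one good is worth more than $\frac52$. Thus $w(B)\le\Lambda$.

At $\tau$, every head other than $g^*$ has $e\ge3p-6$, and $e(\beta)\ge3p-6-(p-\beta)$. Hence $v(R)\ge\Lambda r+2r(3p-6)-\frac12=6r-\frac12$. Lemma~\ref{lem:finish} with $\sigma=1$ gives a contradiction.

\subsection{Case 2: $\frac32<\beta\le2$}

No coarse round has size $5$, and every heavy round is solitary or flat. By \eqref{eq:excess} there are at least two flat rounds. Let $H'$ and $H$ be the bundles of the last two, in this order, and write $H=\{a_H,b_H,p,y_H\}$.

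The first good of a flat round is worth more than $\frac32$. By \eqref{eq:bottom}, all large goods after a flat round are therefore worth more than $\frac32$, and all goods of $H'$ are worth at most $y_H$. So $\frac32<y_H\le p<\frac53$.

Let $y'$ be the last good of $H'$, and let $S'$ be the value of its other three goods. Then $S'>6-y'$ and $S'>\frac32+2y'$, so $S'>\frac92$. By \eqref{eq:gap}, small goods are worth less than $\frac12$ after $H'$. After $H$, they are worth less than $\sigma:=5-3p$, and large goods are worth at least $p$.

Put $f=6-3p>1$ and $\eta=p-f=4p-6$. Use the single anchor $(p,f)$ with $\Lambda=4f=6-3\eta$, which is valid. Here $w(t)=\min(t,f)+(t-p)^+$.

\paragraph{Rounds of size 4.} Consider such a round up to and including that of $H'$. If $H'$ is admissible in this round, she accepts it. If not, its first two goods are heads worth more than $3$ together, and she accepts them together with $h_{2r+1}$ and $h_{2r+2}$. In both cases Lemma~\ref{lem:facts}(c) shows that all goods of $B$ are worth at most $p$. So $w(B)\le4f$.

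The overweight of $H$ is $(a_H-p)+(b_H-p)<5-3p$.

Any other round of size $4$ after $H'$ is not heavy, because a solitary round of size $4$ has $y<\frac43$. So its last good is small. The three goods of $U_3$ are each worth more than $\frac32$ and together less than $5$. Hence the sum of $(t-p)^+$ over the first three goods of $B$ is less than $\frac12$, and $w(B)\le3f+\frac12+\frac12\le4f$.

\paragraph{Rounds of size 3.} Write $B=\{a,b,y\}$.
\begin{itemize}[nosep]
\item If $b\le p$, then $w(B)\le3f+(a-p)^+$. The overweight is positive only if $a>6-2p>\frac83$, and it is at most $2p-3<\frac13$.
\item Let $b>p$, in a round after $H$. If $y$ is small, then $w(B)<5+\sigma-2\eta\le\Lambda$. If $y$ is large, then $w(B)=v(B)-3\eta$. This exceeds $\Lambda$ only in a solitary round, where $a>\frac83$ and the overweight is less than $\frac13$.
\item Let $y>p$, in a round before $H$. Exchanging $y$ for the good $p\in H$ gives $a+b<5-p$. Thus $w(B)<3f+\frac32(5-p)-3p\le4f$.
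\item Let $b>p\ge y$, in a round before $H$. Let $s$ be $y_H$ if this good is a filler, and $h_{2r+1}$ otherwise. The set $\{a,p,s\}$ is admissible and later than $B$, so $a+p+s<5$. Also $w(B)\le3f+a+b-2p$. The overweight is therefore positive only if $a+b>6-p$. This forces $s<2-\frac p2<\frac54$, and so $s=h_{2r+1}$. We call such a round \emph{exceptional}.
\end{itemize}
Only one good can be worth more than $\frac83$. So the rounds that are not exceptional have total overweight at most $D:=7-4p$, since $5-3p+\frac13\le7-4p$.

\paragraph{Exceptional rounds.} Suppose that there is one, and consider the last. We show that $w(R)\ge\Lambda r$ right after it.

In this round $2<a<\frac52$, so neither it nor any earlier round is solitary. No earlier round is flat, since the large good $s$ is worth less than $\frac32$. Thus no round so far is heavy, and $v(R)\ge6r$ afterwards. The round removes two heads, so the fillers afterwards are worth at most $s$.

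Put $\rho=\min(1,f/s)$. Every filler satisfies $w(t)\ge\rho t$. Every head satisfies $\rho t-w(t)\le\rho p-f$, because $\rho t-w(t)$ is nonpositive on $[0,f]$, increasing on $[f,p]$ and nonincreasing afterwards, and $\rho p\ge f$. Therefore
\[
w(R)\ge6\rho r-2r(\rho p-f)=\bigl(2f+\rho(6-2p)\bigr)r\ge4fr.
\]
The last step uses $6-2p\ge2f$ if $\rho=1$, and $6-2p>\frac83>2s$ otherwise.

\paragraph{Conclusion.} Start the accounting after the last exceptional round, or after the reductions if there is none. At $\tau$ every head has $e\ge\eta$, and $\Lambda+2\eta=12-4p\ge5+\max(\sigma,D)$. This contradicts Lemma~\ref{lem:account}.

\subsection{Case 3: $\beta\le\frac32$}

Every heavy round now has excess less than $\frac13$. Call the twin and quintuple rounds \emph{key rounds}. By \eqref{eq:excess} there are at least three of them.

\begin{lemma}\label{lem:twin}
Let $T=\{a,b,y\}$ be the bundle of a twin round. Then $a>3-\frac y2>\frac73$, and:
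\begin{enumerate}[nosep,label=(\alph*)]
\item every earlier coarse round has size $3$ and uses only goods worth at most $a$;
\item afterwards, every good is worth less than $\frac32$ or at least $a$;
\item a subsequent coarse round of size $3$ whose second good is worth more than $\frac32$ and whose last good is large is a twin round.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $a$ follows from $2a+y>6$. In earlier rounds $a$ and $b$ are heads with $a+b>4$, so she accepts $\{a,b,h_{2r+1}\}$. This gives (a).

By Lemma~\ref{lem:facts}(b), a remaining good worth less than $b$ is worth less than $b-1<\frac32$. A remaining good with value in $[b,a)$ would give $a>b+1>3$. This gives (b).

The bundle in (c) is worth at least $2a+y>6$, by (b) and \eqref{eq:gap}, and its second good is worth more than $\beta$.
\end{proof}

\subsubsection*{Case 3A: the last twin round has $y>\frac54$}

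Let $T=\{a_T,b_T,x\}$ be its bundle, so that $\frac54<x<\frac43$. Put $u=x-\frac14>1$. Use the anchors
\[
(x,u)\quad\text{and}\quad\bigl(5-2x,\tfrac12(5-u)\bigr),\qquad\text{with }\Lambda=5.
\]
Their discounts are $\frac14$ and $\frac{19}8-\frac32x\in(\frac38,\frac12)$. A multiset of weight less than $5$ has at most four copies of the first anchor and none of the second, or at most two of the first and one of the second, or just two of the second. Its discount is at most $1$, so the anchors are valid. Note that $w(\frac32)\le\frac54$.

Up to and including the round of $T$, every coarse bundle is a triple $\{a,b,y\}$ with $a\le a_T<5-2x$. If $y\le x$, it weighs at most $(5-u)+u=5$. If $y>x$, then exchanging $y$ for $x$ gives $a+b<5-x$. So it weighs less than $5-x+\frac32-\frac34<5$.

After $T$, large goods are worth at least $x$ and small goods less than $\frac13$. In particular, no coarse round has size $5$. There are three kinds of rounds.
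\begin{itemize}[nosep]
\item In a round of size $4$ we have $h_2<2$, so $h_2<\frac32$ by Lemma~\ref{lem:twin}(b). She accepts $\{h_{2r-1},\dots,h_{2r+2}\}$, and $r\ge2$. So all goods of $B$ are worth less than $\frac32$, and $w(B)\le5$.
\item A triple whose last good is small is worth less than $5+\frac13$. If it is worth at least $5$, it contains two large goods, each with $e\ge\frac14$. So it weighs at most $5$.
\item In a triple of large goods, the second is worth at most $\frac32$ by Lemma~\ref{lem:twin}(c). The first is worth less than $5-a_T<\frac83$. So the triple weighs at most $(\frac83-\frac38)+\frac52<5$.
\end{itemize}
Lemma~\ref{lem:account} with $D=0$, $e_0=\frac14$ and $\sigma=\frac13$ gives a contradiction.

\subsubsection*{Case 3B: all other runs}

Put $x=\min(\beta,\frac54)$ and $\eta=x-1$. By \eqref{eq:gap}, the last goods of successive twin rounds do not decrease in value. So the last good of every key round is worth at most $x$. Let $y_0$ be the last good of the first key round. After that round, large goods are worth at least $y_0$, and small goods less than $y_0-1\le\eta$.

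Use $\Lambda=5$ and the anchors $X=(x,1)$ and $Z=(\frac52,2)$. If $\beta>\frac65$, add the anchor $Y=(3-x,\frac32)$. The maximal multisets of weight less than $5$, with their discounts, are as follows.
\[
\begin{array}{c|ccccccc}
\text{multiset}&XXXX&XXZ&ZZ&XXXY&XYY&YYY&XYZ\\\hline
\text{discount}&4\eta&\frac12+2\eta&1&\frac12+2\eta&1-\eta&\frac32-3\eta&1
\end{array}
\]
Each discount is at most $1$, because $\eta\le\frac14$, and $\eta>\frac15$ whenever $Y$ is present. So the anchors are valid. By Lemma~\ref{lem:account} with $e_0=\sigma=\eta$, it remains to prove that the total overweight is at most $2\eta$.

\paragraph{Rounds of size 3.} Write $B=\{a,b,y\}$. If $b\le\frac32$, then $w(a)\le\frac52$ and $w(b)+w(y)\le\frac52$, so there is no overweight.

Let $b>\frac32$ and $y>x$. Then $x=\frac54$. Neither this round nor an earlier one is a key round, by Lemma~\ref{lem:twin}(c) and Lemma~\ref{lem:facts}(d). So the good $y_0$ is still available, and exchanging $y$ for it gives $a+b<4$. Thus $w(B)<4+\frac32-\frac34<5$.

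Let $b>\frac32$ and $y\le x$. Then $w(B)\le w(a)+2+\min(y,1)$. Exchanging $b$ for $g^*$ gives $a+\beta+y<5$. So there is overweight only if $a>\frac52$, and it is at most $\min(a-\frac52,\frac32-\beta)$. This happens at most once. Call the resulting overweight $\delta_3$.

\paragraph{Rounds of size 4.} Write $B=\{a,b,z,y\}$, where $z$ and $y$ are fillers.

First let $b>\beta$. The set $\{a,g^*,h_{2r+1},h_{2r+2}\}$ is admissible and later than $B$. So it is worth less than $5$, and $a<3-\beta$. There is no overweight:
\begin{itemize}[nosep]
\item If $\beta\le\frac65$, all key rounds are twin rounds and precede this round. Then $a<\frac32$ by Lemma~\ref{lem:twin}(b), so $w(B)\le3+2$.
\item If $\frac65<\beta\le\frac54$, the anchor $Y$ gives $w(B)\le3+2$.
\item If $\beta>\frac54$, then $w(B)\le a+b-\frac12+h_{2r+1}+h_{2r+2}<5-\beta+b-\frac12<5$.
\end{itemize}

Now let $b\le\beta$. Since $U_3$ is rejected and $h_2\ge\beta$, we have $a+\beta+h_{2r+1}<5$. In particular, $(a-\frac52)^+\le\frac32-\beta$.
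\begin{itemize}[nosep]
\item If $z\le\frac54$, then $w(z),w(y)\le1$ and $w(b)\le1+(b-\frac54)^+$. So the overweight is at most
\begin{equation}\label{eq:d4}
(a-\tfrac52)^++(b-\tfrac54)^+ .
\end{equation}
It is positive only if $w(a)>\frac74$ and $a>2$. Indeed, $w(a)\le a-\frac14$ when $\beta>\frac54$ and $a>2$, while for $a\le2$ we have $w(B)\le\frac74+\frac54+2$ if $\beta>\frac54$, and $w(B)\le2+3$ if $\beta\le\frac54$.
\item If $z>\frac54$, then $\beta>\frac54$ and $a<\frac52$. If $a\le\frac32$, then $w(B)\le5$. Otherwise, exchanging $a$ for $g^*$ gives $b+z+y<5-\beta$, so $w(B)<w(a)+\frac92-\beta$. The overweight is less than $\frac14$, and it is positive only if $a>2$.
\end{itemize}
As $h_2<2$ in a round of size $4$, at most one such round has overweight. Call its overweight $\delta_4$.

\paragraph{Rounds of size 5.} All goods of $B$ are worth at most $\beta$. So there is no overweight unless $\beta>\frac54$, which we assume in this paragraph.

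Suppose that the last good of $B$ is small and that a key round came earlier. Then $v(B)<5+(y_0-1)$. If $v(B)\ge5$, then $B$ contains a large good, whose discount is at least $y_0-1$. So $w(B)\le5$.

Suppose that the last good is small and that no key round came earlier. By Lemma~\ref{lem:twin}(a), all key rounds are subsequent quintuple rounds. By \eqref{eq:bottom} and the existence of a third one, the second of them uses only goods worth less than $\frac54$. Either its bundle is admissible now, or its first two goods are heads and can be combined with three large fillers. By Lemma~\ref{lem:facts}(c), $w(B)\le5$.

Finally, suppose that $B$ consists of large goods, of which $j\ge1$ are worth more than $\frac54$. She accepts any five large goods, so no large good outside $B$ is worth less than the first good of $B$. Hence no coarse round of size $5$ follows, and this situation occurs at most once. Call its overweight $\delta_5$. The first four goods of $B$ are worth less than $5$, so $j\le3$, and
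\[
\delta_5\le2(\beta-\tfrac54)\ \text{ if }j\le2,\qquad\delta_5<\tfrac14\ \text{ if }j=3.
\]

\paragraph{The total for $\beta\le\frac54$.} Here $\delta_5=0$. Each of $\delta_3$ and $\delta_4$ requires the unique good $a>\frac52$. So the total overweight is at most $\min(a-\frac52,\frac32-\beta)$. If $\beta\ge\frac76$, then $\frac32-\beta\le2\eta$. If $\beta<\frac76$, there are at least two twin rounds, and their first goods are each worth more than $3-\frac\beta2$. By \eqref{eq:start}, $a<2+\frac\beta2$, so $a-\frac52<\frac\eta2$.

\paragraph{The total for $\beta>\frac54$.} Here $2\eta=\frac12$, and each of $\delta_3$ and $\delta_4$ is at most $\frac14$. So we may assume that $\delta_5>0$.

If $\delta_4>0$, its round $\{a,b,z,y\}$ has $a>2$ and therefore precedes the round of $\delta_5$. So $5-j\ge2$ large goods worth at most $\frac54$ are available in it.
\begin{itemize}[nosep]
\item We have $z\le\frac54$. Otherwise two of these goods are fillers, and together with $a$ and $b$ they form a later admissible set that she accepts.
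\item If $j\le2$, then also $b\le\frac54$. Otherwise $a$ forms a later admissible set that she accepts, either with three of these goods, or with one of them that is a head and with $h_{2r+1},h_{2r+2}$.
\end{itemize}
So \eqref{eq:d4} applies. The good worth more than $\frac52$ is allocated only once, and contributes at most $\frac32-\beta$. Hence
\[
\delta_3+\delta_4+\delta_5\le
\begin{cases}
(\frac32-\beta)+2(\beta-\frac54)=\beta-1\le\frac12&\text{if }j\le2,\\[2pt]
(\frac32-\beta)+(\beta-\frac54)+\frac14=\frac12&\text{if }j=3.
\end{cases}
\]
The total overweight is at most $2\eta$ in all cases, which contradicts Lemma~\ref{lem:account}.

\section{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order and scale the instance, and run the algorithm. By Lemma~\ref{lem:priority}, it does not fail while an agent of $E$ remains. By Section~\ref{sec:cases}, it does not fail while an agent satisfying \eqref{eq:reg} remains. So it serves every agent, with a bundle worth at least $\frac56$ of her share. The reduction to ordered instances transfers this guarantee to the original goods.
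\end{proof}

\begin{theorem}\label{thm:poly}
Fix $\varepsilon>0$. Given an instance and a set $E$ of at most $\lfloor n/5\rfloor+1$ agents outside which all agents are regular, a $(\frac56-\varepsilon)$-$\MMS$ allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Woeginger's approximation scheme \cite{Woe} computes thresholds $\mu_i$ with $(1-\varepsilon)\MMS_i\le\mu_i\le\MMS_i$. For each $i\notin E$, lower every value in $(\frac12\mu_i,\frac56\mu_i)$ to $\frac12\mu_i$. This keeps the instance ordered.

By regularity, a lowered good was worth at most $\frac12\MMS_i$. So a bundle of her maximin partition with exactly one lowered good loses at most $\frac12(\MMS_i-\mu_i)$. A bundle with two lowered goods is still worth at least $\mu_i$. Thus \eqref{eq:reg} holds after scaling $\mu_i$ to $6$, and the analysis applies with $\mu_i$ in place of $\MMS_i$.

The latest admissible $c$-set that a given agent accepts can be built one position at a time: choose the latest good for which the most valuable admissible completion is still accepted. The bundle $B$ is the latest of these sets over all remaining agents. So each round takes polynomial time.
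\end{proof}

Regularity is used only in the rounds of size $2$, and this algorithm does need it there. Suppose that $n$ is even, the agents are identical, and each bundle of their partition consists of one good worth $4$ and many tiny goods worth $2$ in total. The algorithm hands out the goods worth $4$ two at a time, and the other $n/2$ agents are left with value $4$ each. Extending Theorem~\ref{thm:main} to all instances thus requires a different treatment of the goods worth between $\frac12$ and $\frac56$ of the share. We leave this open.

\end{document}
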